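\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\title{A short proof of Purbhoo's identity\\ in the Bethe subalgebra of
$\mathbb{C}[\mathfrak{S}_n]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Dalg}{\mathbb{D}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\symgp}{\mathfrak{S}}
\newcommand{\du}{\partial_u}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Purbhoo showed that two differential operators of order $n$, with
coefficients in the group algebra of the symmetric group, multiply to
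$\du^{2n}$. His identity explains why eigenspaces of the Gaudin
Hamiltonians give solutions to the inverse Wronskian problem. We give a
short proof by induction on $n$. The inductive step is the case $n=1$,
with $\du$ replaced by a first order operator of Knizhnik--Zamolodchikov
type.
\end{abstract}

\section{Introduction}

Let $z_1, \dots, z_n$ be complex numbers, not necessarily distinct, and put
$w(u) = (u+z_1) \dotsm (u+z_n)$. For $X \subseteq [n] = \{1, \dots, n\}$,
let $\symgp_X \subseteq \Sn$ be the group of permutations fixing every
point outside $X$. The \defn{symmetrizer} and \defn{antisymmetrizer} of $X$
are
\[
  \alpha^+_X = \sum_{\sigma \in \symgp_X} \sigma
  \qquad\text{and}\qquad
  \alpha^-_X = \sum_{\sigma \in \symgp_X} \sgn(\sigma)\,\sigma \,.
\]
For $k,l \geq 0$ with $k+l \leq n$, put
\[
  \beta^\pm_{k,l} =
  \sum_{\substack{X, Y \subseteq [n],\ X \cap Y = \emptyset \\ |X|=k,\ |Y|=l}}
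  \alpha^\pm_X \prod_{b \in Y} z_b \,.
\]
These elements generate the \defn{Bethe subalgebra} of $\CC[\Sn]$
\cite{MTV-Sn, Pur}. We are concerned with the two differential operators
\begin{align*}
  \calD^-_n &= \frac{1}{w(u)}
     \bigg( \sum_{k,l} (-1)^k \beta^-_{k,l}\, u^{n-k-l}\, \du^{n-k} \bigg) \,,
\\
  \calD^+_n &=
     \bigg( \sum_{k,l} \du^{n-k}\, u^{n-k-l}\, \beta^+_{k,l} \bigg)
     \frac{1}{w(u)} \,,
\end{align*}
and with the following identity between them, which is the main theorem of
\cite{Pur}.

\begin{theorem}[Purbhoo]
\label{thm:main}
For all $n$ and all $z_1, \dots, z_n \in \CC$,
\[
   \calD^+_n \calD^-_n = \du^{2n} \,.
\]
\end{theorem}

The interest of this identity comes from the \defn{inverse Wronskian
problem}, which asks for the spaces of polynomials whose Wronskian is $w$,
up to a scalar. Using the Bethe ansatz, Mukhin, Tarasov and Varchenko
related these spaces to the eigenspaces of the Bethe algebra, and so proved
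the Shapiro--Shapiro conjecture \cite{MTV-reality, MTV-Sn}. Purbhoo observed
that Theorem~\ref{thm:main} produces the spaces of polynomials directly.
On a common eigenspace $E$ of the $\beta^\pm_{k,l}$, the operators
$\calD^\pm_n$ become scalar operators $\calD^\pm_E$ of order $n$. By the
theorem, $\calD^-_E$ sends the polynomials of degree less than $2n$ into
$\ker \calD^+_E$, which has dimension at most $n$. Hence $\calD^-_E$ kills
an $n$-dimensional space of polynomials. Its coefficient of $\du^{n-1}$ is
$-w'/w$, so this space has Wronskian $w$. Karp and Purbhoo \cite{KP} later
found the Pl\"ucker coordinates of these spaces, by a longer argument
involving the KP hierarchy.

The simplest earlier proof of Theorem~\ref{thm:main} that we know of is the
original one \cite[\S 4]{Pur}. It expands the product as a sum over
factorizations of permutations with prescribed supports, and distinguishes
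three cases, according to the overlap of the supports. One case cancels by a
sign reversing involution. The other two are enumerated in terms of cycle
type, and the resulting generating polynomials are shown to give opposite
differential operators.

Our proof does not expand the product. It starts from the case $n=1$,
\begin{equation}
\label{eqn:darboux}
   (\du + q)(\du - q) = \du^2 \,, \qquad q = \frac{1}{u+z_1} \,,
\end{equation}
which depends only on the relation $\du q - q \du = -q^2$. We may therefore
replace $\du$ by any operator $\nabla$ that satisfies the same relation.
For a suitable $\nabla$, we show that $\calD^-_n$ is obtained from
$\calD^-_{n-1} \du$ by changing a left factor $\nabla$ into
$\nabla - \frac{1}{u+z_n}$ (Lemma~\ref{lem:factor}). The theorem then
follows by induction. All that we need from the symmetric group is one coset
decomposition.

Section~\ref{sec:operators} fixes notation, and Section~\ref{sec:proof}
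contains the proof, which relies on no outside results. In
Section~\ref{sec:discussion} we record product formulas for $\calD^\pm_n$
that come out of the argument.

\section{The operators $\calD^\pm_n$}
\label{sec:operators}

We work in the algebra $\Dalg[\Sn] = \CC(u)[\du] \otimes \CC[\Sn]$. Thus
$\du g - g \du = g'$ for $g \in \CC(u)$, and permutations commute with both
$g$ and $\du$. Juxtaposition always denotes the product in this algebra.
Permutations are composed from right to left, and $(a\;b)$ is a
transposition.

Put $q_a = \frac{1}{u+z_a}$ and $q_X = \prod_{a \in X} q_a$, so that
$q_a' = -q_a^2$. Since
\[
  \sum_l \beta^\pm_{k,l}\, u^{n-k-l}
  = \sum_{|X|=k} \alpha^\pm_X \prod_{b \notin X} (u+z_b)
  = w(u) \sum_{|X|=k} \alpha^\pm_X q_X \,,
\]
the definitions can be restated, as in \cite{Pur}, in the form
\begin{equation}
\label{eqn:subsets}
  \calD^-_n = \sum_{X \subseteq [n]} (-1)^{|X|} \alpha^-_X q_X \du^{n-|X|} \,,
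  \qquad
  \calD^+_n = \sum_{X \subseteq [n]} \du^{n-|X|} q_X \alpha^+_X \,.
\end{equation}
We write $\calD^\pm_{n-1}$ for the operators associated to
$z_1, \dots, z_{n-1}$, viewed in $\Dalg[\Sn]$ by identifying $\symgp_{n-1}$
with $\symgp_{[n-1]}$. In particular, $\calD^\pm_0 = 1$.

Also following \cite{Pur}, let $\omega$ be the linear anti-automorphism of
$\Dalg[\Sn]$ given by
\[
  \omega(\du) = -\du \,, \qquad
  \omega(g) = g \quad (g \in \CC(u)) \,, \qquad
  \omega(\sigma) = \sgn(\sigma)\, \sigma^{-1} \quad (\sigma \in \Sn) \,.
\]
It is the tensor product of the formal adjoint with an anti-automorphism of
$\CC[\Sn]$. We have $\omega(\alpha^-_X) = \alpha^+_X$, and so
$\omega(\calD^-_n) = (-1)^n \calD^+_n$ by \eqref{eqn:subsets}.

\section{Proof of the identity}
\label{sec:proof}

Let $n \geq 1$. For $X \subseteq [n-1]$, abbreviate
$\gamma_X = \alpha^-_{X \cup \{n\}}$. Define
\[
   \nabla = \du - \sum_{a=1}^{n-1} q_a \, (a\;n) \,,
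   \qquad
   L = \sum_{X \subseteq [n-1]} (-1)^{|X|} \gamma_X q_X \du^{n-1-|X|} \,.
\]

\begin{lemma}
\label{lem:factor}
We have $\calD^-_{n-1} \du = \nabla L$ and $\calD^-_n = (\nabla - q_n) L$.
\end{lemma}

\begin{proof}
Let $X \subseteq [n-1]$. A permutation of $X \cup \{n\}$ either fixes $n$,
or sends exactly one $a \in X$ to $n$. Those that send $a$ to $n$ form the
coset $(a\;n)\, \symgp_{(X \setminus \{a\}) \cup \{n\}}$. Summing with
signs,
\begin{equation}
\label{eqn:cosets}
  \gamma_X = \alpha^-_X - \sum_{a \in X} (a\;n)\, \gamma_{X \setminus \{a\}} \,.
\end{equation}
Next, since $\du q_X = q_X \du - \sum_{a \in X} q_a q_X$, we have
\[
  \nabla \gamma_X q_X
  = \gamma_X q_X \du
    - \sum_{a \in X} \big(1 + (a\;n)\big) \gamma_X\, q_a q_X
    - \sum_{a \in [n-1] \setminus X} (a\;n)\, \gamma_X\, q_{X \cup \{a\}} \,.
\]
The sum over $a \in X$ is zero, because $(a\;n) \gamma_X = -\gamma_X$ for
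such $a$. Multiply on the right by $(-1)^{|X|} \du^{n-1-|X|}$ and sum over
$X$, renaming $X \cup \{a\}$ as $X$ in the last term. This gives
\[
  \nabla L = \sum_{X \subseteq [n-1]} (-1)^{|X|}
    \Big( \gamma_X + \sum_{a \in X} (a\;n)\, \gamma_{X \setminus \{a\}} \Big)
    q_X \du^{n-|X|} \,.
\]
By \eqref{eqn:cosets}, the expression in parentheses is $\alpha^-_X$. Hence
$\nabla L = \calD^-_{n-1} \du$.

Finally, separating the subsets in \eqref{eqn:subsets} according to whether
they contain $n$, we get
$\calD^-_n = \calD^-_{n-1} \du - q_n L = (\nabla - q_n) L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $n$, the case $n=0$ being trivial. Put
$L^+ = (-1)^{n-1} \omega(L)$. Since $\omega(\nabla) = -\nabla$, applying
$\omega$ to Lemma~\ref{lem:factor} gives
\begin{equation}
\label{eqn:plus}
   \du \calD^+_{n-1} = L^+ \nabla
   \qquad\text{and}\qquad
   \calD^+_n = L^+ (\nabla + q_n) \,.
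\end{equation}
Moreover $\nabla q_n - q_n \nabla = q_n' = -q_n^2$, so
$(\nabla + q_n)(\nabla - q_n) = \nabla^2$. Therefore
\[
  \calD^+_n \calD^-_n
  = L^+ (\nabla + q_n)(\nabla - q_n) L
  = (L^+ \nabla)(\nabla L)
  = \du\, \calD^+_{n-1} \calD^-_{n-1}\, \du
  = \du^{2n} \,.
\qedhere
\]
\end{proof}

\begin{example}
Take $n=2$ and $\tau = (1\;2)$. Then $\nabla = \du - q_1 \tau$ and
$L = \du - q_1(1-\tau)$, and
\begin{align*}
  \nabla L &= \du^2 - q_1 \du + q_1^2 (1+\tau)(1-\tau)
            = (\du - q_1) \du = \calD^-_1 \du \,,
\\
  (\nabla - q_2) L &= \du^2 - (q_1+q_2) \du + q_1 q_2 (1-\tau) = \calD^-_2 \,.
\end{align*}
\end{example}

\begin{remark}
The ingredients have precedents. Equation~\eqref{eqn:darboux} is a basic
example of Darboux's factorization of second order operators \cite{Dar}.
Equation~\eqref{eqn:cosets} is the standard recursion behind Jucys's product
formula for the antisymmetrizer \cite{Juc}. The relations
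$(a\;n)\gamma_X = -\gamma_X$ and $q_X' = -\sum_{a \in X} q_a q_X$ both have
counterparts in Purbhoo's proof.

The closest relative of Lemma~\ref{lem:factor} that we know of lies in the
work of Chervov and Talalaev \cite{CT}. They showed that solutions of a
Knizhnik--Zamolodchikov equation give solutions of the differential equation
of the Gaudin model. Chervov and Falqui \cite[\S 4.1.1]{CF} reproved this
using linear algebra for Manin matrices. The equation
$\nabla L = \calD^-_{n-1} \du$ should be seen as a group algebra analogue of
Cramer's rule in their setting, with $\nabla$, $L$ and $\calD^-_{n-1}\du$ in
the roles of the matrix, its adjugate and its determinant. The point of our
argument is that the same $L$ is also a right factor of $\calD^-_n$. We have
not found this used to prove Theorem~\ref{thm:main}.
\end{remark}

\section{Discussion}
\label{sec:discussion}

Unwinding the induction gives product formulas for $\calD^\pm_n$. To state
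them, enlarge $\Dalg[\Sn]$ to the algebra of formal pseudodifferential
operators $\sum_{j \leq m} \psi_j \du^j$, with
$\psi_j \in \CC(u) \otimes \CC[\Sn]$. Each of the operators
\[
   \nabla_k = \du - \sum_{a<k} q_a\, (a\;k) \,, \qquad k = 1, \dots, n \,,
\]
is monic, and so can be inverted there by a geometric series.

\begin{corollary}
\label{cor:product}
We have
\begin{align*}
  \calD^-_n &= (1 - q_n \nabla_n^{-1}) \dotsm (1 - q_1 \nabla_1^{-1})\, \du^n \,,
\\
  \calD^+_n &= \du^n\, (1 + \nabla_1^{-1} q_1) \dotsm (1 + \nabla_n^{-1} q_n) \,.
\end{align*}
\end{corollary}

\begin{proof}
Eliminating $L$ from Lemma~\ref{lem:factor}, and $L^+$ from
\eqref{eqn:plus}, gives
\[
  \calD^-_n = (1 - q_n \nabla_n^{-1})\, \calD^-_{n-1} \du \,,
  \qquad
  \calD^+_n = \du \calD^+_{n-1}\, (1 + \nabla_n^{-1} q_n) \,.
\]
Now apply induction.
\end{proof}

In these terms, Theorem~\ref{thm:main} holds because the product
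$\calD^+_n \calD^-_n$ telescopes. Indeed, for each $k$,
\[
  (1 + \nabla_k^{-1} q_k)(1 - q_k \nabla_k^{-1})
  = \nabla_k^{-1} (\nabla_k + q_k)(\nabla_k - q_k) \nabla_k^{-1} = 1 \,.
\]

Purbhoo \cite[\S 8]{Pur} asks for a version of his identity for the Bethe
subalgebra of XXX type. A natural approach would be to look for a version of
Lemma~\ref{lem:factor} in which $\nabla$ is a difference operator. We have
not carried this out.

\begin{thebibliography}{0}

\bibitem{CF}
A. Chervov and G. Falqui,
\emph{Manin matrices and Talalaev's formula},
J. Phys. A \textbf{41} (2008), 194006, arXiv:0711.2236.

\bibitem{CT}
A. Chervov and D. Talalaev,
\emph{Universal G-oper and Gaudin eigenproblem},
preprint, arXiv:hep-th/0409007.

\bibitem{Dar}
G. Darboux,
\emph{Sur une proposition relative aux \'equations lin\'eaires},
C. R. Acad. Sci. Paris \textbf{94} (1882), 1456--1459.

\bibitem{Juc}
A.-A.\,A. Jucys,
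\emph{Symmetric polynomials and the center of the symmetric group ring},
Rep. Math. Phys. \textbf{5} (1974), 107--112.

\bibitem{KP}
S.\,N. Karp and K. Purbhoo,
\emph{Universal Pl\"ucker coordinates for the Wronski map and positivity in
real Schubert calculus}, arXiv:2309.04645.

\bibitem{MTV-reality}
E. Mukhin, V. Tarasov and A. Varchenko,
\emph{The B. and M. Shapiro conjecture in real algebraic geometry and the
Bethe ansatz}, Ann. of Math. \textbf{170} (2009), 863--881.

\bibitem{MTV-Sn}
E. Mukhin, V. Tarasov and A. Varchenko,
\emph{Bethe subalgebras of the group algebra of the symmetric group},
Transform. Groups \textbf{18} (2013), 767--801.

\bibitem{Pur}
K. Purbhoo,
\emph{An identity in the Bethe subalgebra of $\CC[\Sn]$},
Proc. Lond. Math. Soc. \textbf{127} (2023), arXiv:2207.05743.

\end{thebibliography}
\end{document}
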